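\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[Scorza curves and Scorza quartics]{A Torelli theorem for Scorza curves\\ and the variation of Scorza quartics}
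\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve of genus $g$ with an ineffective theta characteristic gives rise to a curve of arithmetic genus $3g(g-1)+1$ and to a quartic hypersurface in $\P^{g-1}$, both due to Scorza.
We prove that a general even spin curve of any genus $g\geq 2$ is determined by its Scorza curve, which answers a question of Ruggiero.
We then classify the spin curves with reduced Scorza curve that can be deformed without changing the Scorza quartic.
They are exactly the curves with separated variables $\varphi(u)=\psi(v)$.
Non-hyperelliptic examples exist if and only if $g$ is composite, and they then fill three-dimensional families with a single Scorza quartic.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $\eta$ be a theta characteristic with $h^0(\eta)=0$.
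Scorza \cite{Sc1,Sc2} attached two objects to $(C,\eta)$.
The first is the \emph{Scorza curve}
\[ T(C,\eta)=\{(x,y)\in C\times C \mid h^0(\eta(x-y))>0\}. \]
The second is the \emph{Scorza quartic} $F(C,\eta)$, a hypersurface in the canonical space $\P^{g-1}$ whose second polar at every pair $(x,y)\in T(C,\eta)$ is a double hyperplane.
How much of $(C,\eta)$ do these objects remember?
Can the spin curve be recovered from them, and which spin curves can be moved while they stay fixed?
We answer the first question for the Scorza curve of a general spin curve, and the second for the Scorza quartic.

\subsection{The Scorza curve}
Let $\mathcal N_g$ be the moduli space of the pairs $(C,\eta)$.
It is a dense open subset of the irreducible moduli space $\mathcal S_g^+$ of even spin curves \cite{Cor}.
Farkas and Verra \cite[Theorem~4.1]{FV} proved that the general Scorza curve is smooth, so there is a rational map
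\[ \sigma\colon \mathcal S_g^+\dashrightarrow \mathcal M_{3g(g-1)+1},\qquad (C,\eta)\mapsto T(C,\eta). \]
Farkas and Izadi \cite{FI} described $\sigma$ along the theta-null divisor and the boundary, and computed the pull-back of the Hodge class.
Ruggiero \cite[Introduction]{Rug} asked whether $\sigma$ is generically injective.
It is.

\begin{maintheorem}\label{thm:A}
For every $g\geq 2$ there is a dense Zariski open subset $U\subset\mathcal N_g$ with the following property.
If $(C,\eta)\in U$ and $(C',\eta')\in\mathcal N_g$ have isomorphic Scorza curves, then $(C,\eta)\cong(C',\eta')$.
In particular, $\sigma$ is birational onto its image.

For $g\geq 3$ we may take $U$ to contain the general hyperelliptic spin curve, and every isomorphism $T(C,\eta)\to T(C',\eta')$ is induced by an isomorphism of spin curves, possibly followed by the exchange of the factors.
Thus $\Aut T(C,\eta)=\Aut(C,\eta)\times\Z/2$ on $U$.
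\end{maintheorem}

The problem is to recognize the two projections $T\to C$ among all maps of degree $g$ from $T$ to curves of genus $g$.
The Castelnuovo--Severi inequality narrowly fails to do this: for two such maps it bounds the genus of $T$ by $3g^2-2g+1$, and the genus is $3g^2-3g+1$.
When $C$ is hyperelliptic, however, $T$ has two pencils of degree $2g$, and against either of them the inequality becomes an equality.
We show that the equality case cannot occur for both pencils, and then deform away from the hyperelliptic locus.

\subsection{The Scorza quartic}
In genus three, Scorza showed that $(C,\eta)\mapsto F(C,\eta)$ is birational onto $\mathcal M_3$; see \cite[Theorem~7.8]{DK}.
In higher genus, Dolgachev and Kanev \cite{DK} constructed the quartic under transversality assumptions, which Takagi and Zucconi \cite{TZ} verified for the general spin curve.
Farkas and Izadi \cite{FI} expressed the quartic through theta constants.
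Cottone and Russo \cite{CR1,CR2} proved that it is generically smooth, and that it is well defined for non-hyperelliptic $C$ as soon as $T(C,\eta)$ is reduced.
We recall in Section~\ref{sec:prelim} a formula that defines it on all of $\mathcal N_g$.

Let $\varphi,\psi\colon\P^1\to\P^1$ have degrees $p,q\geq 2$ and no common critical value.
Then
\[ C=\{\varphi(u)=\psi(v)\}\subset\P^1\times\P^1 \]
is a smooth curve of genus $(p-1)(q-1)$, and $\eta=\O_C(p-1,-1)$ is an ineffective theta characteristic.
We call a spin curve isomorphic to such a pair \emph{separated}.
Every hyperelliptic point of $\mathcal N_g$ is separated, with $q=2$.

\begin{maintheorem}\label{thm:B}
Let $(C,\eta)\in\mathcal N_g$ have reduced Scorza curve. The following are equivalent.
\begin{enumerate}
\item The point $(C,\eta)$ lies on an irreducible curve in $\mathcal N_g$ along which all the Scorza quartics are projectively equivalent.
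\item The spin curve $(C,\eta)$ is separated.
\end{enumerate}
If $g$ is prime, these conditions hold only for hyperelliptic curves.
If $g$ is composite, there are three-dimensional families of non-hyperelliptic spin curves with the same Scorza quartic.
\end{maintheorem}

So the Scorza quartic varies maximally at every spin curve with reduced Scorza curve, apart from an explicit list.
To our knowledge, the non-hyperelliptic exceptions have not been observed before.
They arise because the quartic of a separated curve is a tensor product $H_\varphi\otimes H_\psi$, whose factors do not change when $\varphi$ or $\psi$ is followed by a M\"obius transformation.

For the converse, we regard $T$ as a $g$-regular graph on the points of $C$.
A family with constant quartic sweeps out a surface in $\P^{g-1}$.
We show that the second polars of the quartic degenerate along a local foliation of this surface.
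Their orders of vanishing force each general component of the graph to be a $p\times q$ grid, and a single grid forces the variables to separate.

\subsection{Further questions}
We do not know whether $\sigma$ is injective on the whole locus where the Scorza curve is smooth.
Theorem~\ref{thm:B} leaves aside non-reduced Scorza curves, and it concerns families only.
It would be interesting to classify all isolated coincidences between Scorza quartics, and to decide whether the fibre through a general separated curve is exactly the family of Corollary~\ref{cor:family}.

\subsection{Notation and conventions}
We work over $\C$.
A \emph{spin curve} always means a point of $\mathcal N_g$, and $\Aut(C,\eta)$ is the group of automorphisms of $C$ preserving the class of $\eta$.
We write $K$ for the canonical bundle and $\Delta\subset C\times C$ for the diagonal.
The canonical space is the space $\P(V)$ of lines in $V=H^0(C,K)^*$.
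A point $x\in C$ and a non-zero vector over its canonical image are denoted by the same letter, and $\langle E\rangle\subset V$ is the span of a set of points $E$.
``Very general'' means outside a countable union of proper closed subvarieties.

\subsection{Organization}
Section~\ref{sec:prelim} collects the basic properties of $T$ and $F$.
Section~\ref{sec:sep} treats separated curves and proves the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:B}.
We prove Theorem~\ref{thm:A} in Section~\ref{sec:torelli} and complete the proof of Theorem~\ref{thm:B} in Section~\ref{sec:var}.
These last two sections do not depend on each other.

\section{Scorza's constructions}\label{sec:prelim}

The material of this section is known; see \cite{DK,FI,CR2}.
Since $\eta\boxtimes\eta$ has no cohomology, there is a unique section $S$ of $(\eta\boxtimes\eta)(\Delta)$ with residue $1$ along $\Delta$.
This is the \emph{Szeg\H o kernel}, and it satisfies $S(x,y)=-S(y,x)$.
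Its zero divisor is $T=T(C,\eta)$, which is symmetric and disjoint from $\Delta$.
By adjunction, $T$ has arithmetic genus $3g(g-1)+1$.

The projections $\pi_1,\pi_2\colon T\to C$ are finite of degree $g$.
The fibre over $x$ is the unique effective divisor $D_x$ with
\begin{equation}\label{eq:Dx}
\O_C(D_x-x)\cong\eta .
\end{equation}
In particular, $D_x=D_y$ implies $x=y$.
We call $x$ and $y$ \emph{adjacent} if $(x,y)\in T$.
This defines the \emph{Scorza graph} on the points of $C$.

Write $S_{ij}=S(x_i,x_j)$ and put
\begin{equation}\label{eq:F}
F(x_1,x_2,x_3,x_4)=S_{12}S_{23}S_{34}S_{41}+S_{12}S_{24}S_{43}S_{31}+S_{13}S_{32}S_{24}S_{41}.
\end{equation}
Expressions of this kind, and their relation to logarithmic derivatives of theta functions, go back to Fay \cite[Chapter~II]{Fay}.
The sum runs over the three unoriented $4$-cycles, so it is symmetric.
Its residue along $x_1=x_2$ is $S_{13}S_{34}S_{41}+S_{14}S_{43}S_{31}=0$.
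Hence $F$ lies in $\Sym^4H^0(K)$, and we view it as a symmetric four-linear form on $V$.
It varies algebraically in families, because $S$ does.

For adjacent $x,y$, put $\ell_{xy}(z)=S(x,z)S(z,y)$.
This is a non-zero holomorphic differential, with divisor
\begin{equation}\label{eq:div}
(D_x-y)+(D_y-x).
\end{equation}
Setting $S_{12}=0$ in \eqref{eq:F} gives
\begin{equation}\label{eq:polar}
F(x,y,\cdot,\cdot)=\ell_{xy}\otimes\ell_{xy}.
\end{equation}
This is Scorza's polar condition.
When $C$ is not hyperelliptic and $T$ is reduced, it characterizes $F$ up to a scalar \cite[Lemma~1.2]{CR2}.
So \eqref{eq:F} is the classical Scorza quartic in that case, and we take it as the definition in general.

\begin{lemma}\label{lem:frame}
Suppose that $D_x$ is reduced.
\begin{enumerate}
\item The points $y\in D_x$ form a basis of $V$, and the $\ell_{xy}$ form the dual basis up to scalars.
\item For $z\in V$, the kernel of the bilinear form $F(x,z,\cdot,\cdot)$ is spanned by those $y\in D_x$ with $\ell_{xy}(z)=0$.
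\item If $z\in C$ is neither equal nor adjacent to $x$, then the basis vectors that occur in the expansion of $z$ are those of $D_x\setminus D_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h^0(K-D_x)=h^0(\eta-x)=0$, and $\ell_{xy}$ vanishes on $D_x-y$. This gives (1).
If $z=\sum c_y\,y$, then $F(x,z,\cdot,\cdot)=\sum c_y\,\ell_{xy}\otimes\ell_{xy}$ by \eqref{eq:polar}, which gives (2).
In the situation of (3), formula \eqref{eq:div} shows that $\ell_{xy}(z)=0$ if and only if $y\in D_z$.
\end{proof}

\section{Separated spin curves}\label{sec:sep}

Let $\varphi=P_0/P_1$ and $\psi=R_0/R_1$ have degrees $p,q\geq 2$ and no common critical value in $\P^1$.
Let $C\subset\P^1\times\P^1$ be the smooth curve of bidegree $(p,q)$ with equation
\[ \Phi=P_0(u)R_1(v)-P_1(u)R_0(v)=0. \]
We assume that its genus $g=(p-1)(q-1)$ is at least $2$.
Let $t=\varphi(u)=\psi(v)$, a map $C\to\P^1$ of degree $pq$.

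\subsection{The Szeg\H o kernel}
At each point of $C$, at most one of $\varphi$ and $\psi$ is ramified.
So the ramification divisor of $t$ is the sum of those of $u$ and $v$, and
\[ \operatorname{div}\Big(\frac{du\,dv}{dt}\Big)=2\,(t^*\infty-u^*\infty-v^*\infty). \]
Therefore $\eta=\O_C(p-1,-1)$ is a theta characteristic, and it has a rational section $\epsilon$ with $\epsilon^2=du\,dv/dt$.
It is ineffective, because $\O(p-1,-1)$ and $\O(-1,-1-q)$ have no cohomology on $\P^1\times\P^1$.
We write $u_i,v_i,t_i,\epsilon_i$ for the values at a variable point $x_i$, and $u_{ij}=u_i-u_j$, and so on.

\begin{proposition}\label{prop:szego}
The Szeg\H o kernel of $(C,\eta)$ is
\[ S_{12}=\epsilon_1\epsilon_2\,\frac{t_{12}}{u_{12}\,v_{12}}. \]
The Scorza curve is reduced, and it is the closure of $\{t_1=t_2,\ u_1\neq u_2,\ v_1\neq v_2\}$.
\end{proposition}
\begin{proof}
The divisor of the right side, as a rational section of $\eta\boxtimes\eta$, is
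\[ \{t_1=t_2\}-\{u_1=u_2\}-\{v_1=v_2\}. \]
These three divisors are reduced. The first contains the other two, whose only common component is $\Delta$.
So the only pole is a simple one along $\Delta$, and the zero divisor is as stated.
The residue is $1$, by the choice of $\epsilon$.
\end{proof}

\begin{example}\label{ex:hyp}
Take $\psi(v)=v^2$.
Then $C$ is hyperelliptic, $p=g+1$, and $\eta$ is the sum of the $g+1$ Weierstrass points over $P_0=0$ minus the hyperelliptic pencil.
Every ineffective theta characteristic on a hyperelliptic curve has this form \cite[Chapter~IIIa, \S6]{Mum}.
\end{example}

\subsection{The quartic as a tensor product}
Given four values $u_1,\dots,u_4$, put
\[ \alpha_1=u_{12}u_{34},\qquad \alpha_2=u_{13}u_{42},\qquad \alpha_3=u_{14}u_{23}. \]
Define $\beta_i$ from $v$ and $\tau_i$ from $t$ in the same way.
Each of the three triples has sum zero.
With $t_i=\varphi(u_i)$, set
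\[ H_\varphi(u_1,\dots,u_4)=\frac{\tau_1\alpha_2-\tau_2\alpha_1}{\alpha_1\alpha_2\alpha_3}\prod_{i=1}^4P_1(u_i), \]
and define $H_\psi$ likewise.

The factor $\prod P_1(u_i)$ has the effect of replacing each $t_{ij}$ by $P_0(u_i)P_1(u_j)-P_0(u_j)P_1(u_i)$.
The numerator thus becomes an alternating polynomial of degree at most $p+1$ in each variable, and the denominator is the Vandermonde determinant up to sign.
Hence $H_\varphi\in\Sym^4H^0(\O_{\P^1}(p-2))$.
A linear substitution in $(P_0,P_1)$ multiplies $H_\varphi$ by the square of its determinant.

\begin{proposition}\label{prop:tensor}
Identify $H^0(\O(p-2))\otimes H^0(\O(q-2))$ with $H^0(C,K)$ by means of the form $du/\Phi_v$.
Then $F(C,\eta)=H_\varphi\otimes H_\psi$ as four-linear forms.
\end{proposition}
\begin{proof}
Let $s_1=S_{12}S_{34}$, $s_2=S_{13}S_{42}$ and $s_3=S_{14}S_{23}$.
Then \eqref{eq:F} reads $F=-(s_1s_2+s_2s_3+s_3s_1)$, and $s_i=\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,\tau_i/(\alpha_i\beta_i)$ by Proposition~\ref{prop:szego}.
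Eliminating $\alpha_3$, $\beta_3$ and $\tau_3$, we find
\[ \tau_1\tau_2\alpha_3\beta_3+\tau_2\tau_3\alpha_1\beta_1+\tau_3\tau_1\alpha_2\beta_2
=-(\tau_1\alpha_2-\tau_2\alpha_1)(\tau_1\beta_2-\tau_2\beta_1). \]
Therefore
\[ F=H_\varphi(u_1,\dots,u_4)\,H_\psi(v_1,\dots,v_4)\prod_{i=1}^4\frac{\epsilon_i^2}{P_1(u_i)R_1(v_i)}. \]
On $C$ we have $\Phi_v=-P_1R_1\psi'(v)$, so $\epsilon^2/(P_1R_1)=-du/\Phi_v$.
\end{proof}

Let $B_\varphi$ and $B_\psi$ be the sets of critical values.
For $M$ in the open subset of $\PGL_2$ where $MB_\varphi\cap B_\psi=\emptyset$, let $C_M$ be the separated spin curve $M\varphi(u)=\psi(v)$.

\begin{corollary}\label{cor:family}
All the $C_M$ have projectively equivalent Scorza quartics.
The map $M\mapsto C_M\in\mathcal N_g$ is not constant.
If $B_\varphi$ and $B_\psi$ have at least three points each, it has finite fibres.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:tensor}.
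By Proposition~\ref{prop:szego}, and since $(p,q)\neq(2,2)$, a general fibre of $t$ is a connected component of the Scorza graph.
So the spin curve $C_M$ determines the map $t$ up to a M\"obius transformation.
It therefore determines the branch set $MB_\varphi\cup B_\psi$ up to projective equivalence.

Each of $B_\varphi$ and $B_\psi$ has at least two points.
The cross-ratio of two points of $MB_\varphi$ and two points of $B_\psi$ varies with $M$, so the map is not constant.
Suppose that each set has at least three points, and that $N\in\PGL_2$ carries $MB_\varphi\cup B_\psi$ to a given finite set.
Looking at $B_\psi$ leaves finitely many choices for $N$, and looking at $B_\varphi$ leaves finitely many for $NM$.
\end{proof}

\subsection{Recognizing separated curves}

\begin{definition}
A \emph{$p\times q$ grid} on a spin curve is a set of distinct points $w_{ij}$, with $1\leq i\leq p$ and $1\leq j\leq q$, such that
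\[ D_{w_{ij}}=\sum_{i'\neq i,\ j'\neq j}w_{i'j'}\qquad\text{for all } i,j. \]
\end{definition}

\begin{proposition}\label{prop:grid}
A spin curve that carries a grid is separated.
\end{proposition}
\begin{proof}
Comparing degrees gives $g=(p-1)(q-1)$.
Put $X_i=\sum_jw_{ij}$, $Y_j=\sum_iw_{ij}$ and $W=\sum_iX_i$.
By \eqref{eq:Dx},
\begin{equation}\label{eq:etagrid}
\eta\cong\O_C(W-X_i-Y_j)\qquad\text{for all } i,j.
\end{equation}
So the $X_i$ are linearly equivalent to one another, and so are the $Y_j$.
Let $u$ and $v$ be functions with divisors $X_1-X_2$ and $Y_1-Y_2$.
The fibre of $(u,v)\colon C\to\P^1\times\P^1$ over $(0,0)$ is the reduced point $w_{11}$, so this map is birational onto its image.
The image has bidegree $(p,q)$ and arithmetic genus $g$.
Hence $(u,v)$ is an embedding.

We have $h^0(\O_C(1,0))=h^0(\O_C(0,1))=2$, so the $X_i$ are fibres of $u$ and the $Y_j$ are fibres of $v$.
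Thus $W$ is a complete intersection $P_0(u)=R_1(v)=0$ of forms of bidegrees $(p,0)$ and $(0,q)$.
Since $H^1(\O_{\P^1\times\P^1})=0$, the Koszul complex shows that the equation of $C$ can be written as
\[ P_0(u)A(v)-B(u)R_1(v)=0, \]
with $A$ of degree $q$ and $B$ of degree $p$.
This says $\varphi(u)=\psi(v)$, where $\varphi=P_0/B$ and $\psi=R_1/A$.
As $C$ is smooth and irreducible, these maps have degrees $p$ and $q$ and no common critical value.
Finally, \eqref{eq:etagrid} gives $\eta\cong\O_C(p-1,-1)$.
\end{proof}

\section{The Torelli theorem for Scorza curves}\label{sec:torelli}

Let $(C,\eta)$ have smooth Scorza curve $T$.
By \eqref{eq:Dx}, both $\pi_{2*}\pi_1^*$ and $\pi_{1*}\pi_2^*$ are the identity of the Jacobian $J(C)$.

\begin{definition}
A \emph{Scorza pair} on $T$ consists of two maps $a,b\colon T\to C'$ of degree $g$ to a smooth curve of genus $g$, such that $b_*a^*$ is the identity of $J(C')$.
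It is \emph{standard} if it equals $(\alpha\pi_1,\alpha\pi_2)$ or $(\alpha\pi_2,\alpha\pi_1)$ for an isomorphism $\alpha\colon C\to C'$.
\end{definition}

\begin{lemma}\label{lem:std}
A Scorza pair of the form $(\alpha_1\pi_i,\alpha_2\pi_j)$, with $\alpha_1$ and $\alpha_2$ isomorphisms, is standard.
\end{lemma}
\begin{proof}
If $i=j$, then $b_*a^*$ is divisible by $g$, which is impossible.
So $i\neq j$, and $\alpha_2\alpha_1^{-1}$ acts trivially on $J(C')$.
As $g\geq 2$, it is the identity.
\end{proof}

\subsection{Hyperelliptic curves}
Let $(C,\eta)$ be the spin curve $v^2=\varphi(u)$ of Example~\ref{ex:hyp}.
We call it \emph{simple} if $\varphi$ has $2g$ distinct critical values.
The general hyperelliptic spin curve is simple.

By Proposition~\ref{prop:szego}, a general point of $T$ is a triple $(u_1,u_2,v)$ with $u_1\neq u_2$ and $\varphi(u_1)=\varphi(u_2)=v^2$.
The projections are $\pi_1=(u_1,v)$ and $\pi_2=(u_2,-v)$.
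Let $\iota$ be the involution $v\mapsto-v$ of $T$.
Both projections intertwine $\iota$ with the hyperelliptic involution.

\begin{lemma}\label{lem:smooth}
If $(C,\eta)$ is simple, then $T$ is smooth and irreducible.
The Galois group of $T\to\P^1_t$ is $\Sg_{g+1}\times\langle\iota\rangle$, and $T$ corresponds to the subgroup $\Sg_{g-1}$.
\end{lemma}
\begin{proof}
The local monodromy is a transposition at each critical value of $\varphi$, and it is $\iota$ at $0$ and $\infty$.
These elements generate $\Sg_{g+1}\times\langle\iota\rangle$, which is transitive on the $2g(g+1)$ triples over a general $t$.
On the triples, a transposition has $2(2g-1)$ orbits of length two, and $\iota$ has $g(g+1)$.
So the normalization of $T$ has canonical degree
\[ -4g(g+1)+4g(2g-1)+2g(g+1)=6g(g-1). \]
Its genus equals the arithmetic genus of the reduced curve $T$.
\end{proof}

\begin{proposition}\label{prop:maps}
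Let $(C,\eta)$ be simple, with $g\geq 3$, and let $a\colon T\to C'$ be a map of degree $g$ to a smooth curve of genus $g$.
Then either $a\iota=a$, or $a=\alpha\pi_i$ for some $i$ and some isomorphism $\alpha$.
\end{proposition}
\begin{proof}
The maps $u_1,u_2\colon T\to\P^1$ have degree $2g$.
Suppose that $(a,u_i)\colon T\to C'\times\P^1$ is birational onto its image.
The image is cut out by a section of $A_i\boxtimes\O(g)$, where $\deg A_i=2g$.
Its dualizing sheaf has degree
\[ g(4g-2)+2g(g-2)=6g(g-1), \]
which is the degree of $K_T$.
So $(a,u_i)$ is an embedding, and adjunction gives
\begin{equation}\label{eq:adj}
\omega_{T/C'}\cong a^*A_i\otimes u_i^*\O(g-2).
\end{equation}
Pushing the sequence $0\to\O\boxtimes\O(-2)\to A_i\boxtimes\O(g-2)\to\omega_{T/C'}\to0$ forward to $C'$, we obtain
\begin{equation}\label{eq:tsch}
0\to A_i^{\oplus(g-1)}\to a_*\omega_{T/C'}\to\O_{C'}\to0.
\end{equation}

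Suppose that this happens for both $i=1$ and $i=2$.
Since $\Hom(A_2,\O_{C'})=0$, the bundle $A_2$ maps non-trivially to $A_1$.
They have the same degree, so $A_1\cong A_2$.
By \eqref{eq:adj}, the bundles $u_1^*\O(g-2)$ and $u_2^*\O(g-2)$ are then both isomorphic to $L=\omega_{T/C'}\otimes a^*A_1^{-1}$.
By \eqref{eq:tsch},
\[ h^0(L)=\dim\Hom(A_1,a_*\omega_{T/C'})=g-1. \]
So all the sections of $L$ are pulled back by $u_1$, and all of them are pulled back by $u_2$.
As $g\geq 3$, the field generated by their ratios equals both $\C(u_1)$ and $\C(u_2)$.
This is false, because $u_2$ has degree $g$ over $\C(u_1)$.

Hence for some $i$, the field generated by $a^*\C(C')$ and $u_i$ is a proper subfield of $\C(T)$.
It corresponds to a group $H$ with
\[ \Sg_{g-1}\subsetneq H\subset\Sg_g\times\langle\iota\rangle, \]
where $\Sg_g$ is the stabilizer of $u_i$ in $\Sg_{g+1}$.
For $g\geq3$, the subgroup $\Sg_{g-1}$ of $\Sg_g$ is maximal and is its own normalizer.
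So $H$ contains $\Sg_g$ or $\iota$.
In the first case $a$ factors through $\pi_i$, which has the same degree as $a$.
In the second case $a\iota=a$.
\end{proof}

\begin{corollary}\label{cor:hyp}
If $(C,\eta)$ is simple and $g\geq 3$, then every Scorza pair on $T$ is standard.
\end{corollary}
\begin{proof}
Let $(a,b)$ be a Scorza pair.
If both maps are $\iota$-invariant, then they factor through $T/\iota$, and $b_*a^*$ is divisible by $2$.
If exactly one is $\iota$-invariant, then the other has the form $\alpha\pi_i$, so it intertwines $\iota$ with an involution acting as $-1$ on $J(C')$.
Then $b_*a^*=(b\iota)_*(a\iota)^*=-b_*a^*$.
Both conclusions contradict $b_*a^*=\id$.
Now apply Proposition~\ref{prop:maps} and Lemma~\ref{lem:std}.
\end{proof}

\subsection{Deforming off the hyperelliptic locus}
We use the following result of Liu and Lorenzini \cite[Corollary~4.10]{LL}.
Let $X\to Y$ be a finite map of smooth, projective, geometrically connected curves over the fraction field of a discrete valuation ring, with $g(Y)\geq1$.
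If $X$ has a smooth projective model, then so does $Y$, and the map extends to a finite map of these models.

\begin{proposition}\label{prop:open}
For $g\geq 3$, there is a Zariski open set $U\subset\mathcal N_g$, containing every simple hyperelliptic spin curve, on which $T$ is smooth and every Scorza pair is standard.
\end{proposition}
\begin{proof}
Smoothness of $T$ is an open condition.
In a family of smooth Scorza curves, the Scorza pairs are parametrized by a scheme of finite type, and the non-standard ones form a constructible subset.
So the spin curves that admit a non-standard pair form a constructible set.
We must show that its closure contains no simple hyperelliptic spin curve.

Otherwise, there is a family $\mathcal C$ of spin curves over a discrete valuation ring whose special fibre is simple hyperelliptic, and whose generic Scorza curve carries a non-standard pair $(a,b)$.
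The relative Scorza curve $\mathcal T$ is smooth.
By the result just quoted and the uniqueness of smooth models, $a$ and $b$ extend to finite maps $\mathcal T\to\mathcal C'$ to a smooth family.
Their special fibres form a Scorza pair, which is standard by Corollary~\ref{cor:hyp}.
After renumbering the projections, it is $(\alpha\pi_1,\alpha\pi_2)$.

Consider the relative divisor $(\pi_1,a)_*\mathcal T$ on the fibre product of $\mathcal C$ and $\mathcal C'$.
Its special fibre is $g$ times the graph of $\alpha$, so its fibres have self-intersection $g^2(2-2g)$.
Its geometric generic fibre is $(g/n)\,\Gamma$, where $\Gamma$ is an integral curve of degree $n$ over each factor.
Thus $\Gamma^2=n^2(2-2g)$.
Adjunction and the Riemann--Hurwitz formula give
\[ (2g-2)(2n-n^2)=2p_a(\Gamma)-2\geq n(2g-2). \]
So $n=1$, and $a$ is $\pi_1$ followed by an isomorphism.
In the same way, $b$ is $\pi_2$ followed by an isomorphism.
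By Lemma~\ref{lem:std} the generic pair is standard, a contradiction.
\end{proof}

\subsection{Genus two}
Here $T$ has more automorphisms, and the statement has to be adjusted.

\begin{proposition}\label{prop:two}
For a general spin curve of genus $2$, every Scorza pair becomes standard after composing with an automorphism of $T$.
\end{proposition}
\begin{proof}
A general spin curve of genus $2$ is simple.
By Lemma~\ref{lem:smooth}, the genus $7$ curve $T$ is a Galois cover of $\P^1_t$ with group $G=\Sg_3\times\langle\iota\rangle$.
The quotient $T/\iota$ is the Galois closure of $\varphi$, and it has genus $1$.

We claim that $\Aut T=G$ in general.
By semicontinuity, one example suffices.
Take a general elliptic curve $E$, a subgroup $Q$ of order $3$, and very general points $b_1,b_2\in E$.
Let $\Sg_3$ be generated by $-1$ and the translations by $Q$.
Let $\varphi$ be the map $E/{\pm1}\to E/\Sg_3$, with the coordinate $t$ chosen so that $b_1$ and $b_2$ lie over $0$ and $\infty$.
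Then $T\to T/\iota=E$ is branched along
\[ (\pm b_1+Q)\cup(\pm b_2+Q). \]
A translation preserving this set has finite order, so it lies in $Q$.
Hence the stabilizer of the set in $\Aut E$ is $\Sg_3$.
By the Castelnuovo--Severi inequality, a curve with two involutions having elliptic quotients has genus at most $5$.
So $\iota$ is central in $\Aut T$, and the claim follows.

The involutions in $G$ are $\iota$, the three transpositions, and the products of $\iota$ with the transpositions.
The last three act freely, so their quotients have genus $4$.
Therefore the two maps of a Scorza pair are quotients by transpositions.
These transpositions are distinct, since $b_*a^*$ is not divisible by $2$.
Conjugation is transitive on ordered pairs of distinct transpositions, and we conclude by Lemma~\ref{lem:std}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $U$ from Proposition~\ref{prop:open} or Proposition~\ref{prop:two}.
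Let $\theta\colon T(C,\eta)\to T(C',\eta')$ be an isomorphism, with $(C,\eta)\in U$.
Composing $\theta$ with the two projections to $C'$ gives a Scorza pair.
It is standard, after we adjust $\theta$ by an automorphism if $g=2$.
So, up to the exchange of factors, $\theta$ is the restriction of $\alpha\times\alpha$ for an isomorphism $\alpha\colon C\to C'$.
Then $\alpha(D_x)=D'_{\alpha(x)}$ for all $x$, and $\alpha^*\eta'\cong\eta$ by \eqref{eq:Dx}.
\end{proof}

\section{Maximal variation of Scorza quartics}\label{sec:var}

The main step towards Theorem~\ref{thm:B} is the following.

\begin{theorem}\label{thm:grids}
Let $\mathcal C\to\Lambda$ be a family of non-hyperelliptic spin curves with reduced Scorza curves over a smooth irreducible curve, not constant in moduli.
Suppose that the Hodge bundle is trivialized in such a way that all the Scorza quartics are equal to one form $F$ on a vector space $V$.
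Then, for a very general point $o\in\mathcal C$, the component of $o$ in the Scorza graph of its fibre is a $p\times q$ grid with $p,q\geq 3$.
\end{theorem}

The proof takes up the next four subsections.
Let $C$ be the fibre through $o$, and let $\Omega\subset C$ be the component of $o$ in its Scorza graph.
We do not yet know that $\Omega$ is finite.
From now on, the letters $v,w,x,y,z,j$ denote vertices of $\Omega$.

\subsection{Moving the graph}
The canonical embeddings define a map $\kappa\colon\mathcal C\to\P(V)$.
It is generically finite, since otherwise the fibres would all be isomorphic, and a curve has finitely many theta characteristics.

Walks of a given length in the Scorza graphs of the fibres are parametrized by a scheme that is finite and flat over $\mathcal C$, through any one of the vertices of the walk.
There are countably many such schemes.
As $o$ is very general, an algebraic condition satisfied by a walk from $o$ holds on the whole irreducible component containing that walk.
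This has the following consequences.
\begin{itemize}
\item For each $v\in\Omega$, the divisor $D_v$ is reduced and $\kappa$ is an immersion at $v$.
\item A walk from $o$ to $v$ deforms uniquely as $o$ moves to a nearby point $\beta\in\mathcal C$.
Its endpoint $v(\beta)$ depends only on $v$ and $\beta$.
The germ $\beta\mapsto v(\beta)$ is a local isomorphism $(\mathcal C,o)\to(\mathcal C,v)$ over $\Lambda$, and $D_{v(\beta)}=\{v'(\beta)\mid v'\in D_v\}$.
\item For $E\subset D_v$, the map $\beta\mapsto\langle E(\beta)\rangle$ to the Grassmannian has constant rank near $o$.
\end{itemize}

Lift each germ $\kappa(v(\beta))$ holomorphically to $V\setminus\{0\}$.
For an edge $vv'$, use \eqref{eq:polar} to write
\[ F(v(\beta),v'(\beta),\cdot,\cdot)=\ell^\beta_{vv'}\otimes\ell^\beta_{vv'}, \]
with $\ell^\beta_{vv'}\in V^*$ non-zero and holomorphic in $\beta$.
For each vertex $w$, define a germ on $\mathcal C\times\mathcal C$ at $(o,o)$ by
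\[ h_{vv',w}(\beta,\gamma)=\ell^\beta_{vv'}(w(\gamma)). \]
By \eqref{eq:div}, its restriction to $\{o\}\times C$ vanishes at $(o,o)$ to order
\begin{equation}\label{eq:ord}
\begin{cases}
0&\text{if } w\in\{v,v'\},\\
\#\big(\{v,v'\}\cap D_w\big)&\text{otherwise.}
\end{cases}
\end{equation}

For two edges $vv'$ and $ww'$, evaluate $F(v(\beta),v'(\beta),w(\gamma),w'(\gamma))$ in two ways.
This use of the symmetry of $F$ also appears in the uniqueness arguments of \cite{FI,CR1}.
We get
\begin{equation}\label{eq:key}
h_{vv',w}(\beta,\gamma)\,h_{vv',w'}(\beta,\gamma)=h_{ww',v}(\gamma,\beta)\,h_{ww',v'}(\gamma,\beta).
\end{equation}

\subsection{The foliation}
Put $x=o$.
There are two distinct vertices $y,j\in D_x$ that are not adjacent.
Indeed, otherwise $D_y=D_x-y+x$ for $y\in D_x$.
Then $2x$ and $2y$ are linearly equivalent by \eqref{eq:Dx}, and $C$ is hyperelliptic.

Let $\mathcal D$ be the zero locus of $h_{xj,y}$.
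By \eqref{eq:ord}, it is a smooth germ of dimension three.
It contains the diagonal $\beta=\gamma$, by Lemma~\ref{lem:frame}(1).

\begin{lemma}\label{lem:fol}
There is a submersion $f\colon(\mathcal C,o)\to(\C,0)$ such that $\mathcal D=\{f(\beta)=f(\gamma)\}$.
\end{lemma}
\begin{proof}
For general $(\beta,\gamma)\in\mathcal D$, compute the kernel of $F(x(\beta),y(\gamma),\cdot,\cdot)$ by Lemma~\ref{lem:frame}(2), first at $x(\beta)$ and then at $y(\gamma)$.
We obtain subsets $E\subset D_x$ and $E'\subset D_y$, with $j\in E$ and $y\notin E$, such that $\langle E(\beta)\rangle=\langle E'(\gamma)\rangle$.
By continuity, this holds on all of $\mathcal D$, including the diagonal.
So the map $N(\beta)=\langle E(\beta)\rangle$ satisfies $N(\beta)=N(\gamma)$ on $\mathcal D$.

Since $\dim\mathcal D=3$, the map $N$ is not an immersion.
It is not constant either, because $N(\beta)$ is a proper subspace containing $j(\beta)$, and $C$ is non-degenerate.
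So $N$ has constant rank one, and it is a submersion $f$ followed by an embedding.
The smooth three-dimensional germ $\{f(\beta)=f(\gamma)\}$ contains $\mathcal D$, and hence equals it.
\end{proof}

In particular, $\mathcal D$ is invariant under $(\beta,\gamma)\mapsto(\gamma,\beta)$.
Let $\mu(vv',w)\geq0$ be the order of vanishing of $h_{vv',w}$ along $\mathcal D$.
It is bounded by the number in \eqref{eq:ord}, so
\begin{equation}\label{eq:bound}
\mu(vv',w)\leq\#\big(\{v,v'\}\cap D_w\big),\qquad \mu(vw,w)=0.
\end{equation}
From \eqref{eq:key} we get
\begin{equation}\label{eq:mu}
\mu(vv',w)+\mu(vv',w')=\mu(ww',v)+\mu(ww',v').
\end{equation}

For any two vertices $v,w$, set
\[ I(v,w)=\{v'\in D_v\mid\mu(vv',w)=0\},\qquad E(v,w)=D_v\setminus I(v,w). \]
Thus, for general $(\beta,\gamma)\in\mathcal D$, the set $I(v,w)$ lists the vectors of the basis $D_{v(\beta)}$ that occur in $w(\gamma)$.

\begin{lemma}\label{lem:IE}
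Let $v,w\in\Omega$.
\begin{enumerate}
\item We have $\langle E(v,w)\rangle=\langle E(w,v)\rangle$. In particular, one of these sets is empty only if the other is.
\item If $z\in E(v,w)$, then $I(v,z)\subset E(v,w)$.
\item If $w\in D_v$, then $I(v,w)$ contains $w$ and at least one other vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Computing the kernel of $F(v(\beta),w(\gamma),\cdot,\cdot)$ in two ways, as above, gives
\[ \langle E(v,w)(\beta)\rangle=\langle E(w,v)(\gamma)\rangle\qquad\text{on }\mathcal D. \]
At $(o,o)$ this is (1).
It also shows that $\langle E(v,w)(\beta)\rangle$ depends only on $f(\beta)$.
So for $z\in E(v,w)$ and $(\beta,\gamma)\in\mathcal D$, we have $z(\gamma)\in\langle E(v,w)(\beta)\rangle$.
This proves (2).

In (3), we have $w\in I(v,w)$ by \eqref{eq:bound}.
If $I(v,w)=\{w\}$, then $\kappa(w(\gamma))$ is constant along the curve $f(\gamma)=0$.
This is impossible, because $\kappa$ is an immersion at $w$.
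\end{proof}

\begin{lemma}\label{lem:tri}
Let $x\in\Omega$, and suppose that $E(x,y)\neq\emptyset$ for some $y\in D_x$.
Then there are adjacent vertices $y_1,y_2\in D_x$ with $y_2\in E(x,y_1)$.
\end{lemma}
\begin{proof}
Suppose not.
We first show that
\begin{equation}\label{eq:incl}
I(y_1,x)\subset D_{y_2}\qquad\text{whenever } y_1\in D_x \text{ and } y_2\in E(x,y_1).
\end{equation}
The vertex $y_2$ is neither equal nor adjacent to $y_1$, and it lies in $\langle E(y_1,x)\rangle$ by Lemma~\ref{lem:IE}(1).
By Lemma~\ref{lem:frame}(3), this means $D_{y_1}\setminus D_{y_2}\subset E(y_1,x)$, which is \eqref{eq:incl}.

Now fix $j\in E(x,y)$, and put $I=I(j,x)$.
By \eqref{eq:incl}, the set $I(y,x)$ is part of the basis $D_j$.
For $(\beta,\gamma)\in\mathcal D$ we have $x(\gamma)\in\langle I(y,x)(\beta)\rangle$.
Therefore $I\subset I(y,x)$.

Let $z\in D_x$.
If $z\in E(x,y)$, then $I\subset I(y,x)\subset D_z$ by \eqref{eq:incl}.
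If $z\in I(x,y)$, then $z\in E(x,j)$ by Lemma~\ref{lem:IE}(2), and again $I\subset D_z$ by \eqref{eq:incl}.
So every vertex of $I$ is adjacent to all of $D_x$.
By Lemma~\ref{lem:IE}(3), there is $x'\in I$ different from $x$.
Then $D_{x'}=D_x$, contradicting \eqref{eq:Dx}.
\end{proof}

\subsection{Orders of vanishing}
By the definition of $\mathcal D$, the hypothesis of Lemma~\ref{lem:tri} holds at $o$.
So $\Omega$ contains a triangle.

\begin{lemma}\label{lem:d}
There is a symmetric function $d\colon\Omega\times\Omega\to\frac12\Z$ such that
\[ \mu(vv',w)=d(v,w)+d(v',w) \]
for every edge $vv'$ and every vertex $w$.
\end{lemma}
\begin{proof}
For a function $k$ on vertices, let $\partial k$ be the function $vv'\mapsto k(v)+k(v')$ on edges.
The graph is connected and contains a triangle, so each vertex $w$ is the base point of a closed walk $w=w_0,w_1,\dots,w_n=w$ with $n$ odd.
Fix such a walk.
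For a function $m$ on edges, put
\[ r_w(m)=\frac12\sum_{i=0}^{n-1}(-1)^im(w_iw_{i+1}). \]
Then $r_w(\partial k)=k(w)$.

Define $d(v,w)=r_w(\mu(\cdot,v))$.
Equation \eqref{eq:mu} says that $\mu(\cdot,v)+\mu(\cdot,v')=\partial\big(\mu(vv',\cdot)\big)$.
Applying $r_w$ gives the stated formula.
That formula says $\mu(\cdot,v)=\partial\big(d(\cdot,v)\big)$, and applying $r_w$ to this gives $d(v,w)=d(w,v)$.
\end{proof}

For adjacent $v,w$, the equalities $\mu(vw,w)=\mu(vw,v)=0$ give $d(w,w)=-d(v,w)=d(v,v)$.
By connectedness, there is a constant $e$ such that
\[ d(w,w)=-e\quad\text{for all }w,\qquad d(v,w)=e\quad\text{for all adjacent }v,w. \]
For the triangle of Lemma~\ref{lem:tri}, we have $2e=\mu(xy_2,y_1)>0$.
Put
\[ X_w=\{v\in\Omega\mid d(v,w)=-e\}. \]
Since $\mu\geq0$, no two vertices of $X_w$ are adjacent.
Moreover,
\begin{equation}\label{eq:IX}
I(v,w)=D_v\cap X_w\qquad\text{whenever } d(v,w)=e.
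\end{equation}
In particular, if $d(v,w)=e$ and $v$ lies in a triangle, then $E(v,w)\neq\emptyset$.

\begin{lemma}\label{lem:half}
Every vertex lies in a triangle.
For every $w$, there is $x\notin D_w$ with $d(x,w)=e$.
Finally, $e=\frac12$, and $d$ takes only the values $\pm\frac12$.
\end{lemma}
\begin{proof}
Suppose that $v$ lies in a triangle and that $w$ is adjacent to $v$.
Then $E(v,w)\neq\emptyset$, so $E(w,v)\neq\emptyset$ by Lemma~\ref{lem:IE}(1).
By Lemma~\ref{lem:tri}, $w$ lies in a triangle.
The first assertion follows by connectedness.

Fix $w$.
By Lemma~\ref{lem:IE}(3) and \eqref{eq:IX}, there is $z\in X_w$ different from $w$.
It is not in $D_w$.
Since $D_z\neq D_w$, we can choose $x\in D_z\setminus D_w$.
By \eqref{eq:bound} we have $\mu(zx,w)=0$, so $d(x,w)=e$.
This is the second assertion.

As $w$ lies in a triangle, $E(w,x)\neq\emptyset$, and so $E(x,w)\neq\emptyset$.
Take $v\in E(x,w)$, so that $\mu(xv,w)>0$.
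By \eqref{eq:bound}, we must have $v\in D_w$ and $\mu(xv,w)=1$.
Hence $2e=1$.

Lastly, suppose that $d(v,w)=\pm\frac12$ and that $v'$ is adjacent to $v$.
If $v'\in D_w$, then $d(v',w)=\frac12$.
If $v'\notin D_w$ and $v\in D_w$, then $d(v',w)=\mu(vv',w)-\frac12$ with $\mu(vv',w)\in\{0,1\}$.
If neither vertex is in $D_w$, then $d(v',w)=-d(v,w)$.
In all cases $d(v',w)=\pm\frac12$, and we conclude by connectedness.
\end{proof}

\subsection{Rows and columns}
Write $v\equiv w$ if $d(v,w)=-\frac12$, that is, if $v\in X_w$.
Write $v\parallel w$ if $d(v,w)=\frac12$ and $v$ is not adjacent to $w$.
Both relations are symmetric.
By Lemma~\ref{lem:half}, any two vertices satisfy exactly one of three conditions: $v\equiv w$, or $v\parallel w$, or $v$ is adjacent to $w$.

Suppose that $v\parallel w$.
By \eqref{eq:bound}, a neighbour of $v$ outside $D_w$ lies in $X_w$.
With the symmetric statement, this gives
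\begin{equation}\label{eq:par}
D_v\setminus X_w=D_v\cap D_w=D_w\setminus X_v\qquad\text{if } v\parallel w.
\end{equation}
In particular,
\begin{equation}\label{eq:co}
\text{if $v\parallel w$ and $v'\parallel w$, then $v$ and $v'$ are not adjacent.}
\end{equation}

\begin{lemma}\label{lem:rows}
The relation $\equiv$ is an equivalence relation.
\end{lemma}
\begin{proof}
Only transitivity needs proof.
Suppose that $w\equiv z$ and $z\equiv z'$, but $z'\not\equiv w$.
Both $w$ and $z'$ lie in $X_z$, so they are not adjacent, and hence $z'\parallel w$.

No neighbour of $z'$ lies in $X_z$.
Two neighbours of $z'$ are adjacent, so by \eqref{eq:co} they do not both satisfy $x\parallel z$.
Hence there is $x\in D_{z'}\cap D_z$.
Being adjacent to $z\in X_w$, the vertex $x$ is not in $X_w$.
So $x\in D_w$ by \eqref{eq:par}.

Now \eqref{eq:IX} gives $z'\in E(x,w)$, $z\in I(x,z')$ and $z\notin E(x,w)$.
This contradicts Lemma~\ref{lem:IE}(2).
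\end{proof}

We call the equivalence classes \emph{rows}.
A triangle meets three different rows, so there are at least three.

\begin{lemma}\label{lem:one}
If $X$ is a row and $x\notin X$, then exactly one vertex of $X$ is not adjacent to $x$.
\end{lemma}
\begin{proof}
Let $w\in X$.
By Lemma~\ref{lem:half}, there is $v\parallel w$.
By Lemma~\ref{lem:frame}(3) and \eqref{eq:par},
\[ w\in\langle D_v\setminus D_w\rangle\subset\langle X\setminus\{w\}\rangle. \]
So every row is linearly dependent, and no row is contained in a basis $D_x$.
This proves existence.

Suppose that $z,z'\in X$ are both non-adjacent to $x$, so that $z\parallel x$ and $z'\parallel x$.
By \eqref{eq:par},
\[ D_z\setminus X_x=D_x\setminus X=D_{z'}\setminus X_x. \]
Take a row different from $X$ and $X_x$, and a vertex $y$ in it that is not adjacent to $z$.
By the last display, $y$ is not adjacent to $z'$ either.
The same argument then gives $D_z\setminus X_y=D_{z'}\setminus X_y$.
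The rows $X_x$ and $X_y$ are disjoint, so $D_z=D_{z'}$, and $z=z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Define the \emph{column} of $x$ to be $\{x\}\cup\{v\mid v\parallel x\}$.
By Lemma~\ref{lem:one}, it meets every row exactly once.
By \eqref{eq:co}, any two distinct vertices $v,v'$ in it satisfy $v\parallel v'$.
So the columns partition $\Omega$, and $\Omega$ is the product of the set of rows and the set of columns.
Two vertices are adjacent exactly when they share neither a row nor a column.

There are at least three rows.
There are also at least three columns, because $D_v\cap X_w$ has at least two elements for $v$ adjacent to $w$, by Lemma~\ref{lem:IE}(3) and \eqref{eq:IX}.
Every vertex has finite degree $g$, so both sets are finite.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Corollary~\ref{cor:family} gives $(2)\Rightarrow(1)$.

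Assume (1).
After a finite base change, we have a family $\mathcal C\to\Lambda$ of spin curves over a smooth irreducible curve, not constant in moduli, with projectively equivalent Scorza quartics and with $(C,\eta)$ as a fibre.
If $C$ is hyperelliptic, then it is separated by Example~\ref{ex:hyp}.
Otherwise, we may shrink $\Lambda$ so that all fibres are non-hyperelliptic and have reduced Scorza curves.

The linear isomorphisms that carry the quartic of a fibre to a fixed form $F$ are parametrized by a scheme of finite type, which surjects onto $\Lambda$.
Pulling the family back to a smooth curve in this scheme that dominates $\Lambda$, we are in the situation of Theorem~\ref{thm:grids}.
So a very general point of $\mathcal C$ lies in a $p\times q$ grid on its fibre, with $p,q\geq3$ and $(p-1)(q-1)=g$.

Choose $x\in C$ such that $D_y$ is reduced for every $y$ at distance at most two from $x$ in the Scorza graph.
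This excludes only finitely many points.
Take a sequence of very general points of $\mathcal C$ converging to $x$.
After passing to a subsequence, their grids have a fixed size and converge to points $w_{ij}\in C$, with $w_{11}=x$ and
\[ D_{w_{ij}}=\sum_{i'\neq i,\ j'\neq j}w_{i'j'}. \]
Since $p,q\geq3$, any two of the $w_{ij}$ occur together in one of these divisors.
In particular, all the $w_{ij}$ are at distance at most two from $x$.
So the divisors are reduced, and the $w_{ij}$ are distinct.
They form a grid, and $(C,\eta)$ is separated by Proposition~\ref{prop:grid}.

If $g=(p-1)(q-1)$ is prime, then $p=2$ or $q=2$, and $C$ is hyperelliptic.
If $g$ is composite, write $g=(p-1)(q-1)$ with $p,q\geq3$, and take $\varphi$ and $\psi$ general.
The curves $C_M$ are not hyperelliptic, because $K=\O(p-2,q-2)$ is very ample.
By Corollary~\ref{cor:family}, they form a three-dimensional family in $\mathcal N_g$ with a single Scorza quartic.
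\end{proof}

\end{document}
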